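\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ef}{\operatorname{Eff}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{Achievable Rates for $K$-user Gaussian Interference Channels
from a Single Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, elementary proof of the theorem of Jafarian and
Vishwanath that a $K$-user Gaussian interference channel with integer gains
supports, at any SNR, a sum-rate arbitrarily close to
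$\frac12\log\mathrm{SNR}$ times the \emph{efficiency} of its noiseless
counterpart. The original argument combines nested lattices that are good for
quantization and for channel coding with layered algebraic codes. Here both are
replaced by one random linear equation modulo a prime, which ties each channel
input to its message. The analysis needs only a count of the integer points in
a ball, Chebyshev's inequality and a union bound. The same scheme also proves
the extension of the theorem to real gains.
\end{abstract}

\section{Introduction}

The two-user Gaussian interference channel (G-IFC) is fairly well understood.
Its capacity is known under very strong and strong interference
\cite{Carleial,Sato}, and to within one bit in general \cite{ETW}. With more
users it pays to align the interfering signals, and much of what is known
concerns the degrees of freedom (DoF) gained in this way \cite{CJ}. For
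constant gains, alignment can be obtained by writing the inputs as strings of
digits \cite{CJS,MGK}. How much is gained depends on the arithmetic of the gains
\cite{EO}.

Jafarian and Vishwanath \cite{JV} carried such schemes over to finite SNR. They
attach a number, the efficiency, to each zero-error code for the noiseless
integer channel. Their main theorem states that the efficiency is an achievable
pre-log at every SNR. The proof has two parts. First, nested Construction-A
lattices that are good for both quantization and channel coding \cite{EZ,ELZ}
turn the G-IFC into a noiseless channel modulo a large prime. Second, a layered
code packs many codewords into one residue, with estimates that exclude carries
and wrap-around.

The first part is an instance of compute-and-forward \cite{NG}, and its
foundations have since been simplified. Ordentlich and Erez \cite{OE} proved the
existence of good nested lattices from first principles. For a single user,
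di~Pietro, Z\'emor and Boutros \cite{DZB} worked with parity checks and
transmitted a short integer vector with a prescribed syndrome; see also
\cite{Qi}. Lim et al.\ \cite{Lim} and Pastore et al.\ \cite{Pastore} derived
compute-and-forward from nested linear codes, joint typicality and
discretization, building on Padakandla and Pradhan \cite{PP}. A proof of the
theorem along any of these lines still needs a coding theorem over a finite
field, followed by an embedding of the integer code into that field.

Our aim is a direct proof in which neither stage appears. We apply one random
linear form to the channel input and the message \emph{together}, and this one
equation does the shaping, the noise removal and the embedding. The proof
occupies Section~\ref{sec:int}. Apart from elementary probability, the only
result it quotes is Bertrand's postulate.

The ingredients are not new. Averaging over random linear codes with a large
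prime modulus is Loeliger's method \cite{Loeliger}. Encoding by finding an
admissible word with a given hash value, with one estimate to show that such a
word exists and another to exclude collisions, is the scheme of Muramatsu and
Miyake \cite{MM}. That work and \cite{DZB} are the closest to ours in technique.
Recovering a sum from linear hashes of the summands is due to K\"orner and
Marton \cite{KM}, and has been combined with channel computation in
\cite{NG07,JWG}. Our contribution is to merge these steps into a single
congruence, and the short proof that results.

Sections~\ref{sec:model} and \ref{sec:prelim} fix the model and the notation.
Section~\ref{sec:approach} explains the idea and states the theorems.
Section~\ref{sec:dd} records the one fact needed about the noiseless channel.
Section~\ref{sec:gauss} contains the proofs, first for integer gains and then
for real gains, and Section~\ref{sec:conc} concludes.

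\section{Channel Model}
\label{sec:model}

Over $n$ channel uses, Transmitter $j$ sends $x_j\in\R^n$ with
$\|x_j\|^2\le nP$, and Receiver $i$ observes
\begin{equation}
\label{eq:channel}
y_i=\sum_{j=1}^K H_{ij}x_j+z_i .
\end{equation}
The noise $z_i$ has independent $\mathcal N(0,N)$ entries and is independent of
the inputs. The $K$ messages are independent and uniform, and Receiver $i$ wants
the message of Transmitter $i$. Rates $R_1,\dots,R_K$ are \emph{achievable} if
there are deterministic codes whose average error probability tends to zero as
$n\to\infty$, and whose rates are at least $R_1,\dots,R_K$ in the limit.

Multiplying all signals by a constant $\lambda>0$ leaves $H$ unchanged and
replaces $(P,N)$ by $(\lambda^2P,\lambda^2N)$. We may therefore take $P$ and $N$
as large as we like, keeping their ratio fixed.

\section{Preliminaries and Notations}
\label{sec:prelim}

Logarithms are to base two, and $\log^+x=\max\{\log x,0\}$. For a set
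$\C\subset\Z^m$, we regard the Cartesian power $\C^l$ as a subset of $\Z^{ml}$.
The field with $q$ elements is $\F_q$, and $V_n$ is the volume of the unit ball
in $\R^n$. Bertrand's postulate states that $[x,2x]$ contains a prime for every
real $x\ge1$. We use the following standard count.

\begin{lem}
\label{lem:count}
A closed ball of radius $r\ge\sqrt n/2$ in $\R^n$, with any center, contains at
least $V_n(r-\sqrt n/2)^n$ and at most $V_n(r+\sqrt n/2)^n$ points of $\Z^n$.
\end{lem}

\begin{proof}
The unit cubes centered at these points cover the concentric ball of radius
$r-\sqrt n/2$ and lie inside the one of radius $r+\sqrt n/2$.
\end{proof}

\section{Our Approach: A Single Congruence}
\label{sec:approach}

Let the gains be integers. Each message is an integer vector $u_j$, made up of
codewords for the noiseless channel. All users share a random linear form $\phi$
modulo a prime $q$, together with random residues $t_1,\dots,t_K$.

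\smallskip
\noindent{\bf Step 1:} Transmitter $j$ sends an integer vector $x_j$ that meets
the power constraint and satisfies $\phi(x_j,u_j)=t_j$. Such a vector is likely
to exist if $q$ is much smaller than the number of admissible inputs.

\smallskip
\noindent{\bf Step 2:} By linearity, Receiver $i$ knows the value of $\phi$ at
the pair $\sum_jH_{ij}(x_j,u_j)$. This value is likely to identify the pair if
$q$ is much larger than the number of candidates. There is one candidate for
each integer point near $y_i$ and each possible value of $\sum_jH_{ij}u_j$.

\smallskip
The admissible inputs outnumber the integer points near $y_i$ by a factor of
about $(P/N)^{n/2}$. So a suitable $q$ exists as long as $\sum_jH_{ij}u_j$ takes
fewer values than this. To state the results, we recall the definitions of
\cite{JV}.

\begin{defin}
\label{def:ef}
A \emph{codebook} for $H\in\Z^{K\times K}$ is a tuple $\C=(\C_1,\dots,\C_K)$ of
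finite nonempty subsets of $\Z^m$, for some $m\ge1$, with the following
property: as the $u_j$ range over the $\C_j$, the output $\sum_jH_{ij}u_j$
determines $u_i$, for every $i$. Let $\Y_i$ be the set of these outputs at
Receiver $i$, and put $M(\C)=\max_i|\Y_i|$. Let $W(\C)$ be the least integer
$W\ge2$ such that two vectors in the same $\Y_i$ always differ by less than $W$
in each coordinate. The \emph{efficiency} of $\C$ is
\[
\ef(\C)=\frac{\sum_{i=1}^K\log|\C_i|}{m\log W(\C)} .
\]
\end{defin}

Note that $|\C_i|\le M(\C)\le W(\C)^m$. In particular, $\ef(\C)\le K$.

\begin{defin}
The class $[H]$ consists of the integer matrices
$\diag(d)^{-1}H\diag(r)$, where $r$ is an integer vector and $d$ is a vector of
nonzero rationals. Its efficiency $\ef([H])$ is the supremum of $\ef(\C)$ over
all codebooks $\C$ for all matrices in $[H]$.
\end{defin}

\begin{rem}
In \cite{JV} the role of $W(\C)$ is played by $W_{\max}$, one plus the largest
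output, the outputs being tacitly nonnegative. Then $W(\C)\le W_{\max}$ for any
nontrivial codebook, so the efficiency above is at least the one in \cite{JV}.
Our definition also covers signed gains and codewords. For these the range of
the outputs has to be used, since the largest output alone would give the
single-user codebooks $\{-L,\dots,1\}$ unbounded efficiency.
\end{rem}

The main theorem is the following.

\begin{thm}[{\cite[Theorem 2]{JV}}]
\label{thm:main}
Let $H\in\Z^{K\times K}$. For all $P,N>0$ and $\epsilon>0$, the G-IFC
\eqref{eq:channel} achieves the sum-rate
\[
\frac12\log^+\!\Big(\frac PN\Big)\,\big(\ef([H])-\epsilon\big).
\]
\end{thm}

We write $\log^+$ only because the bound has no content when $P\le N$. Letting
$P\to\infty$ and $\epsilon\to0$ gives the following consequence.

\begin{cor}
A G-IFC with integer matrix $H$ has at least $\ef([H])$ total degrees of
freedom.
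\end{cor}

We deduce Theorem~\ref{thm:main} from a statement about a single codebook. It
involves only the number of outputs, and not their range.

\begin{thm}
\label{thm:key}
Let $\C$ be a codebook for $H\in\Z^{K\times K}$. If $\alpha>0$ and
$M(\C)^\alpha<\sqrt{P/N}$, then the rates $R_i=\alpha\log|\C_i|$ are achievable
on the G-IFC \eqref{eq:channel}.
\end{thm}

Real gains are handled by rounding them and treating the remainder as noise. The
case $A=\lfloor H\rfloor$ of the next theorem is \cite[Theorem 3]{JV}.

\begin{thm}
\label{thm:real}
Let $H\in\R^{K\times K}$ and $A\in\Z^{K\times K}$, and put
$Z=N+P\max_i\sum_j(H_{ij}-A_{ij})^2$. For every $\epsilon>0$, the G-IFC
\eqref{eq:channel} achieves the sum-rate
\[
\frac12\log^+\!\Big(\frac PZ\Big)\,\big(\ef([A])-\epsilon\big).
\]
\end{thm}

Theorems~\ref{thm:main} and \ref{thm:key} are proved in Section~\ref{sec:int},
and Theorem~\ref{thm:real} in Section~\ref{sec:real}.

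\section{Efficiency of the Noiseless Channel}
\label{sec:dd}

A codebook moves from a matrix in $[H]$ to $H$ itself by rescaling, as in
\cite{JV}. Rescaling can change the range of the outputs, but it does not change
their number. For this reason we need no layered code.

\begin{lem}
\label{lem:scale}
If $\hat\C$ is a codebook for a matrix $\hat H\in[H]$, then there is a codebook
$\C$ for $H$ with $|\C_j|=|\hat\C_j|$ for all $j$ and $M(\C)=M(\hat\C)$.
\end{lem}

\begin{proof}
Write $\hat H=\diag(d)^{-1}H\diag(r)$ and put $\C_j=r_j\hat\C_j$. Since
$\sum_jH_{ij}r_j\hat u_j=d_i\sum_j\hat H_{ij}\hat u_j$, each output is
multiplied by the nonzero constant $d_i$. So it still determines $\hat u_i$, and
the number of outputs is unchanged. Also $|\C_j|=|\hat\C_j|$. (If $r_j=0$, then
$\hat H_{jj}=0$, which forces $|\hat\C_j|=1$.)
\end{proof}

\begin{ex}
Consider the channel and codebook of \cite[Example 1]{JV}:
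\[
H=\begin{bmatrix}1&4&3\\2&1&3\\6&2&1\end{bmatrix},\qquad
\C_1=\{0,1,\dots,5\},\quad \C_2=\{0,3\},\quad \C_3=\{0,2,4\}.
\]
The receivers decode by reducing their outputs modulo $6$, $2$ and $6$,
respectively. Here $W(\C)=41$, so $\ef(\C)=\log36/\log41<1$. However, the output
sets have only $30$, $24$ and $21$ elements. Theorem~\ref{thm:key} therefore
gives the pre-log $\log36/\log30>1$ directly. In \cite{JV} this value is reached
through an equivalent matrix and a layered code.
\end{ex}

\section{Back to the Gaussian Channel}
\label{sec:gauss}

\subsection{Integer Channel Gains}
\label{sec:int}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Write $M=M(\C)$. By scaling $P$ and $N$, we may assume that $P>1$ and
\[
\gamma:=M^\alpha\,\frac{\sqrt N+3/2}{\sqrt P-1/2}<1 .
\]
Put $l=\lfloor\alpha n\rfloor$, $\rho=\sqrt n\,(\sqrt N+1)$ and
$\B=\{x\in\Z^n:\|x\|^2\le nP\}$. Let $T$ be the largest number of integer points
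in a closed ball of radius $\rho$. Lemma~\ref{lem:count} gives
\begin{equation}
\label{eq:count}
TM^l\le\gamma^n|\B| .
\end{equation}
In particular, $|\B|\ge\gamma^{-n}$ grows exponentially. So for large $n$ there
is a prime $q$ with $|\B|/n\le q\le2|\B|/n$, and this prime exceeds
$2\sqrt{nP}$, $2\rho$ and $W(\C)$.

Choose $a\in\F_q^{\,n+ml}$ and $t_1,\dots,t_K\in\F_q$ independently and
uniformly, and define
\[
\phi:\Z^n\times\Z^{ml}\to\F_q,\qquad \phi(e)=\langle a,e\rangle \bmod q .
\]
If $e\ne0$ and all its entries are less than $q$ in absolute value, then
$\phi(e)$ is uniform on $\F_q$.

\smallskip
\noindent{\bf Encoding Scheme:} The messages of Transmitter $j$ are the vectors
$u_j\in\C_j^l$. It sends any $x_j\in\B$ such that
\begin{equation}
\label{eq:enc}
\phi(x_j,u_j)=t_j .
\end{equation}
If there is none, it \emph{fails} and sends $0$. The power constraint holds in
both cases.

\smallskip
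\noindent{\bf Decoding Scheme:} Receiver $i$ looks for a unique pair
$(v,s)\in\Z^n\times\Y_i^l$ such that
\begin{equation}
\label{eq:dec}
\|y_i-v\|\le\rho
\qquad\text{and}\qquad
\phi(v,s)=\sum_jH_{ij}t_j .
\end{equation}
It then applies the decoder of $\C$ to each of the $l$ blocks of $s$.

\smallskip
\noindent{\bf Error Analysis:} Fix the messages, and put
$s_i=\sum_jH_{ij}u_j\in\Y_i^l$. Since $s_i$ determines $u_i$, it suffices that
Receiver $i$ finds $s=s_i$.

\begin{enumerate}
\item {\bf The encoders rarely fail.}
Let $\nu_j$ be the number of solutions of \eqref{eq:enc} in $\B$. Given $\phi$,
each residue $\phi(x,u_j)-t_j$ is uniform. For distinct $x,x'\in\B$, the two
residues differ by $\phi(x-x',0)$, which depends only on $\phi$ and is uniform.
Hence these residues are pairwise independent. So $\nu_j$ has mean
$\mu=|\B|/q\ge n/2$ and variance at most $\mu$, and Chebyshev's inequality gives
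\begin{equation}
\label{eq:cheb}
\Pr(\nu_j=0)\le\Pr(\nu_j<\mu/2)\le\frac4\mu\le\frac8n .
\end{equation}

\item {\bf The decoders rarely fail.}
For $z\in\R^n$, let
\[
\LL_i(z)=\big\{(w,\,s-s_i):\ w\in\Z^n,\ \|z-w\|\le\rho,\ s\in\Y_i^l\big\}
\setminus\{0\}.
\]
Call $z$ \emph{bad} for Receiver $i$ if $\|z\|>\rho$ or if $\phi$ vanishes at
some point of $\LL_i(z)$.

Suppose that no encoder fails and that $z_i$ is not bad. Put
$v_i=\sum_jH_{ij}x_j\in\Z^n$, so that $y_i=v_i+z_i$. By \eqref{eq:enc} and
linearity, $(v_i,s_i)$ satisfies \eqref{eq:dec}. Any other solution $(v,s)$
would give a point $(v-v_i,s-s_i)$ of $\LL_i(z_i)$ at which $\phi$ vanishes. So
Receiver $i$ decodes correctly.

The set $\LL_i(z)$ does not depend on $\phi$ and has at most $TM^l$ points. When
$\|z\|\le\rho$, we have $\|w\|\le2\rho$, so all their entries are less than $q$
in absolute value. By the union bound and \eqref{eq:count}, every random vector
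$z$ independent of $\phi$ satisfies
\begin{equation}
\label{eq:bad}
\Pr(z\text{ is bad})\le\Pr(\|z\|>\rho)+\frac{TM^l}{q}
\le\Pr(\|z\|>\rho)+n\gamma^n .
\end{equation}
For $z=z_i$ this tends to zero, since $\|z_i\|^2/n\to N$ in probability.
\end{enumerate}

The bounds \eqref{eq:cheb} and \eqref{eq:bad} do not depend on the messages.
Hence some fixed choice of $\phi,t_1,\dots,t_K$ for each $n$ gives an average
error probability tending to zero. The rate of User $i$ is
$\frac ln\log|\C_i|$, which tends to $\alpha\log|\C_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $P>N$. Take a codebook $\hat\C$, of length $m$, for a matrix
in $[H]$, with $\ef(\hat\C)>\ef([H])-\epsilon$. Lemma~\ref{lem:scale} gives a
codebook $\C$ for $H$ with the same sizes and with $M(\C)\le W(\hat\C)^m$. So
Theorem~\ref{thm:key} applies whenever
\[
0<\alpha<\frac{\log(P/N)}{2m\log W(\hat\C)} .
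\]
As $\alpha$ approaches this bound, the sum-rate $\alpha\sum_i\log|\C_i|$
approaches $\frac12\log(P/N)\ef(\hat\C)$. This limit is strictly larger than the
claimed sum-rate.
\end{proof}

\subsection{Real Channel Gains}
\label{sec:real}

With real gains the effective noise contains the inputs, and the inputs depend
on $\phi$. We remove this dependence, at the cost of a constant factor, by
letting each encoder choose its solution at random. The estimate is a variant of
the leftover hash lemma \cite{ILL}, and it follows from \eqref{eq:cheb}.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By the deduction just given, it suffices to achieve the rates
$\alpha\log|\C_i|$ whenever $\C$ is a codebook for $A$ and
$M(\C)^\alpha<\sqrt{P/Z}$. Put $\Delta=H-A$, so that
\[
y_i=\sum_jA_{ij}x_j+z_i',\qquad z_i'=z_i+\sum_j\Delta_{ij}x_j .
\]
Scaling multiplies $P$, $N$ and $Z$ by the same factor. We can therefore use the
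parameters and the scheme above with $A$ and $Z$ in place of $H$ and $N$. We
make one change.

\smallskip
\noindent{\bf Encoding Scheme:} Transmitter $j$ fails if $\nu_j<\mu/2$.
Otherwise it sends a uniformly random solution of \eqref{eq:enc} in $\B$. These
choices are independent across users and messages, and they are fixed at the end
together with $\phi$ and the $t_j$.

\smallskip
\noindent{\bf Error Analysis:} Fix the messages. By \eqref{eq:cheb}, each
encoder fails with probability at most $8/n$. As before, all receivers decode
correctly if no encoder fails and no $z_i'$ is bad for its receiver.

To send a given $x\in\B$ without failing, Transmitter $j$ needs
$t_j=\phi(x,u_j)$, and must then pick $x$ from at least $\mu/2$ solutions. Hence
\[
\Pr(\text{Encoder $j$ does not fail and }x_j=x\mid\phi)
\le\frac1q\cdot\frac2\mu=\frac2{|\B|} .
\]
Given $\phi$, the encoders are independent of each other and of the noise.
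Whether $z_i'$ is bad is determined by $\phi$, the inputs and $z_i$. Therefore
\[
\Pr(\text{no encoder fails and $z_i'$ is bad})
\le2^K\,{\Pr}^*(z_i'\text{ is bad}),
\]
where, under $\Pr^*$, the $x_j$ are uniform on $\B$ and independent of each
other, of $\phi$ and of the noise. Under $\Pr^*$ the bound \eqref{eq:bad}
applies to $z_i'$. It remains to show that $\Pr^*(\|z_i'\|>\rho)\to0$.

Expanding the square gives
\[
\|z_i'\|^2\le\|z_i\|^2+n(Z-N)
+2\sum_j\Delta_{ij}\langle x_j,z_i\rangle
+\sum_{j\ne k}\Delta_{ij}\Delta_{ik}\langle x_j,x_k\rangle .
\]
The set $\B$ is invariant under sign changes and permutations of the
coordinates, so $\E^*[x_jx_j^{\mathsf T}]=\sigma^2I$ with $\sigma^2\le P$. Thus
$\E^*\langle x_j,z_i\rangle^2\le nPN$, and $\E^*\langle x_j,x_k\rangle^2\le nP^2$
for $j\ne k$. By Chebyshev's inequality, these inner products are $o(n)$ in
probability. Since $\|z_i\|^2/n\to N$, we obtain
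$\|z_i'\|^2\le n(Z+1)\le\rho^2$ with probability tending to one.
\end{proof}

\section{Conclusion}
\label{sec:conc}

We have proved the finite-SNR achievability theorems of \cite{JV}, for integer
and for real gains, with one random congruence. The argument comes down to
placing a prime $q$ between two counts, $TM^l\ll q\ll|\B|$. It also shows that a
noiseless codebook need only be charged for the number of outputs it produces,
and not for their range. The codes are obtained by averaging, and we make no
claim about the complexity of encoding or decoding.

\end{document}
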